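\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\operatorname{ev}}

\title{The Optimal Rate of Approximation for Monomorphisms from $C(X)$ with Prescribed $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a finite connected complex of dimension $d\ge 1$, and let $A=\overline{\bigcup_n A_n}$ be an infinite dimensional unital simple AF-algebra, with $A_n=\bigoplus_i M_{N_{n,i}}$. Every $\kappa\in KK(C(X),A)$ which is compatible with the unit and the traces is known to come from a monomorphism $\phi$. We determine how close the image under $\phi$ of the $1$-Lipschitz functions can be to the subalgebras $A_n$. If $\kappa$ is represented in $A_n$ by the $K$-homology classes $\xi_{n,i}$, then a single $\phi$ achieves, for all large $n$, the rate
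$$
\max_i\ \max\Big\{N_{n,i}^{-1/d},\ \max_{k\ge 1}\big(\|\ch_k\xi_{n,i}\|/N_{n,i}\big)^{1/2k}\Big\}
$$
up to a constant, where $\ch_k$ is the component of the Chern character in $H_{2k}(X;\Q)$. No monomorphism does better if $\min_iN_{n,i}$ is comparable to $\sum_iN_{n,i}$, and the terms involving $\ch_k$ can never be improved. The construction also prescribes the trace, and applies to diagonal AH-systems of bounded dimension.

For stationary AF-algebras this gives an exact critical H\"older exponent for the existence theorem. If, in addition, $X$ is an even sphere or a closed orientable surface, we find the range of the full invariant at every prescribed rate.
\end{abstract}

\section{Introduction}

Recall that a unital AF-algebra $A$ is the closure of an increasing union of finite dimensional subalgebras $A_n$. A homomorphism from $C(X)$ into one of the $A_n$ is a sum of point evaluations, so it kills the reduced $K$-theory of a connected space $X$. A homomorphism into $A$ need not do so. The first example comes from the work of Pimsner \cite{P} and Loring \cite{Lo}, and the classes which can occur were studied by Elliott and Loring \cite{EL}, Dadarlat and Loring \cite{DL1}, Li \cite{Li}, and Ng and Winter \cite{NW}. Lin \cite{Lin} settled the matter for unital AH-algebras $C$ and unital simple separable $A$ of tracial rank zero. He showed that
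$$
\phi\mapsto([\phi],\phi_T)
$$
is a bijection from approximate unitary equivalence classes of unital monomorphisms onto the compatible pairs formed by a strictly positive unital $KL$-class and a continuous affine map from $T(A)$ to the faithful traces of $C$. There are now such theorems for nuclear domains satisfying the UCT and simple $\mathcal Z$-stable targets with strict comparison \cite{CGSTW}, and for some targets which are not $\mathcal Z$-stable \cite{ELN}.

These results do not say how the image of $\phi$ sits with respect to the $A_n$. The general proofs rest on uniqueness theorems obtained by contradiction or in sequence algebras, and they give no estimate. Moreover, the invariant is $\Z/2$-graded, so it treats a class from $H_2(X)$ and a class from $H_4(X)$ alike. It is natural to ask what it costs to place a given part of the topology of $X$ inside a zero dimensional algebra, and whether the cost sees the degree. We measure it by
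$$
\dt_n(\phi)=\sup\{\dist(\phi(f),A_n): f:X\to\R \text{ is $1$-Lipschitz}\}.
$$

The main result of this paper answers this question for every finite connected complex $X$. Let $d=\dim X$, let $A_n=\bigoplus_iM_{N_{n,i}}$, and let a compatible class $\kappa$ be represented in $A_n$ by $\xi_{n,i}\in K_0(X)$. Put
\begin{equation}\label{rate}
\ep_n(\kappa)=\max_i\ \max\Big\{N_{n,i}^{-1/d},\ \max_{k\ge1}\Big(\frac{\|\ch_k\xi_{n,i}\|}{N_{n,i}}\Big)^{1/2k}\Big\}.
\end{equation}
We construct a unital monomorphism $\phi$ with $[\phi]=\kappa$ and $\dt_n(\phi)=O(\ep_n(\kappa))$. If $\min_iN_{n,i}$ is comparable to $\sum_iN_{n,i}$, then $\ep_n(\kappa)=O(\dt_n(\psi))$ for every unital monomorphism $\psi$ of class $\kappa$ (Theorem \ref{MT}). No condition is imposed on the torsion of $X$ or on the multiplicities of the inclusions. The existence theorem (Theorem \ref{TE}) is more general. It gives an explicit rate for every prescribed faithful measure, and it allows diagonal AH-systems of bounded dimension, so that $K_1(A)$ may be non-zero.

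Suppose that the Bratteli diagram is stationary with Perron eigenvalue $\lambda$, and that $\ch_k\xi_{n,i}$ has exponential growth rate $\lambda_k$. Then the existence theorem holds for H\"older exponents below
$$
\min\Big\{\frac1d,\ \min_{k\ge1}\frac1{2k}\Big(1-\frac{\log\lambda_k}{\log\lambda}\Big)\Big\}
$$
and fails above it (Corollary \ref{CH}). Thus AF-embeddings do detect the integer grading which $K$-theory forgets (see \ref{Ex}). For even spheres and orientable surfaces, which include the torus of \cite{EL}, we obtain the optimal rate for every compatible pair (Theorem \ref{TR}).

To our knowledge, the idea of bounding from below the rate at which an AF-embedding is approximated by a filtration goes back to Voiculescu \cite{V}. A parallel relation between degree and regularity is known for Schatten smooth extensions \cite{DV, G}. Metric aspects of classification of a different kind, concerning trace spaces and unitary orbits, are studied in \cite{J}. Our lower bound combines the winding number of Exel and Loring \cite{ExL} with Gromov's maps of large degree and small dilatation \cite{Gr}.

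Most of the work lies in the upper bound. We realize $K$-homology classes by almost multiplicative maps on fine lattices, in the spirit of controlled $K$-theory \cite{Yu} and of lattice index theory \cite{Ku, Y}. At scale $t$ a class of degree $2k$ occupies $O(t^{-2k})$ dimensions. The key point is that halving the scale, and adding any number of classes, can each be carried out by a unitary with error $O(t)$, using a number of point evaluations which the trace can supply. This replaces the uniqueness theorem in the usual intertwining argument. We treat only the existence half of the classification; no rate is claimed for the unitaries in the uniqueness half.

\section{Notation}

\begin{NN}\label{NX}
Throughout, $X$ is a finite connected simplicial complex of dimension $d\ge1$, linearly embedded in $\R^m$ with $m$ even, and given the Euclidean metric. A bi-Lipschitz change of metric affects only constants. We write $B(x,t)$ for an open ball and $\Lip_1$ for the set of real $1$-Lipschitz functions on $X$.

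Put $Z_0=X$, and for $1\le k\le d/2$ let $Z_k$ be the $2k$-skeleton of $X$. For $\xi\in K_0(X)=KK(C(X),\C)$, let $\ch_k\xi\in H_{2k}(X;\Q)$ be the component of its Chern character. Fix norms on the spaces $H_{2k}(X;\R)$ and set
$$
w_0(\xi)=1,\qquad w_k(\xi)=\|\ch_k\xi\|\quad(1\le k\le d/2).
$$
The class of a point evaluation is denoted by $[\ev]$. The letters $C$ and $c$ denote positive constants which may change from line to line.
\end{NN}

\begin{NN}\label{NA}
The target is $A=\overline{\bigcup_nA_n}$, where the inclusions are unital and
$$
A_n=\bigoplus_iM_{N_{n,i}}(C(Y_{n,i})).
$$
The $Y_{n,i}$ are finite connected simplicial complexes of dimension at most a fixed $D\ge1$, and $\min_iN_{n,i}\to\infty$. We assume that the system is \emph{diagonal}: up to conjugation by a unitary, the map from $A_n$ to each summand of $A_{n+1}$ has the form
$$
(a_i)_i\mapsto{\rm diag}(a_{i_1}\circ\gamma_1,\dots,a_{i_J}\circ\gamma_J)
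$$
for some continuous maps $\gamma_1,\dots,\gamma_J$. Every unital filtration of an infinite dimensional simple AF-algebra by finite dimensional subalgebras is of this kind. So are injective circle systems built from the maps $z\mapsto z^j$ and point evaluations. We do not assume that $A$ is simple.
\end{NN}

\begin{NN}\label{NK}
Since $K_*(C(X))$ is finitely generated,
$$
KL(C(X),A)=KK(C(X),A)=\varinjlim KK(C(X),A_n),
$$
and an element of this group is determined by its action on $K$-theory with coefficients \cite{RS, DL2}. In particular, it is determined by the maps $K_0(C(X\times Y'))\to K_0(A\otimes C(Y'))$ which it induces, as $Y'$ runs over finite complexes.

Let $\kappa\in KK(C(X),A)$ with $\kappa([1])=[1_A]$. For large $n$, choose lifts $\kappa_n=(\kappa_{n,i})_i\in KK(C(X),A_n)$ which preserve the unit and are consistent with the inclusions. Any two choices agree eventually. Let $\xi_{n,i}\in K_0(X)$ be the composition of $\kappa_n$ with an irreducible representation of the $i$-th summand. Then $\ep_n(\kappa)$ is defined by (\ref{rate}).
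\end{NN}

\begin{df}\label{Dcomp}
We call $\kappa$ \emph{compatible} if $\kappa([1])=[1_A]$ and $\tau(\kappa(z))=0$ for all $\tau\in T(A)$ and all $z\in K^0(X)$ of rank zero. As $X$ is connected, this is the compatibility of $\kappa$ with any affine map $T(A)\to T(C(X))$. It implies
\begin{equation}\label{small}
\max_{i,k}\ w_k(\xi_{n,i})/N_{n,i}\to0 .
\end{equation}
Indeed, otherwise there is a $z$ of rank zero with $|\langle\xi_{n,i},z\rangle|\ge cN_{n,i}$ for infinitely many $(n,i)$. Extend the normalized traces of the corresponding irreducible representations to states of $A$. A weak$^*$ limit point is a trace which does not vanish on $\kappa(z)$.

For a compatible $\kappa$ and a probability measure $\mu$ of full support on $X$, put
\begin{equation}\label{tn}
t_n(\kappa,\mu)=\inf\{t>0: N_{n,i}\,\mu(B(x,t))\ge w_k(\xi_{n,i})\text{ for all } i,\ k\ge0,\ x\in Z_k\}.
\end{equation}
These numbers are positive, and they tend to zero by (\ref{small}).

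We will use the following observation. If $M$ is a positive integer, $4Mt\le{\rm diam}\,Z_k$ and $x\in Z_k$, then
\begin{equation}\label{chain}
\mu(B(x,2Mt))\ge M\inf_{y\in Z_k}\mu(B(y,t)).
\end{equation}
The reason is that the connected set $Z_k$ has points at distances $0,2t,\dots,2(M-1)t$ from $x$.
\end{df}

\begin{NN}\label{Nmod}
A \emph{model} over a compact space $Y$ is a triple $Q=(H,\pi,P)$. Here $\pi$ is a unital representation of $C(X)$ on a finite dimensional Hilbert space $H$, and $P$ is a continuous function from $Y$ to the projections on $H$. We view $Q$ as the unital completely positive map $f\mapsto P\pi(f)P$ into the endomorphisms of the bundle $PH$. For a continuous $b:Y\to B(H)$ put
$$
L(b)=\sup\{\|[b(y),\pi(f)]\|:y\in Y,\ f\in\Lip_1\}.
$$
The \emph{defect} of $Q$ is $L(P)$. One has $\|Q(fg)-Q(f)Q(g)\|\le L(P)^2$ for $f,g\in\Lip_1$.

We write $Q\approx_\ep Q'$ if there is a unitary bundle isomorphism $U$ with
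$$
\|UQ(f)U^*-Q'(f)\|\le\ep\quad\text{for all } f\in\Lip_1 .
$$
The error of a direct sum is the maximum of the errors, and pulling back along a map of parameter spaces does not increase it.

Let $\chi$ be the characteristic function of $[1/2,\infty)$. If $e$ is a projection in a matrix algebra over $C(X\times Y')$, and the defect is small enough in terms of $e$, then $Q_*(e)=[\chi((Q\otimes{\rm id})(e))]\in K^0(Y\times Y')$ is defined.
\end{NN}

\begin{NN}\label{Nconf}
A \emph{configuration} is a finite sum $\nu$ of unit point masses on $X$. Its total mass is $|\nu|$. We identify it with the corresponding representation of $C(X)$, regarded as a constant model with $P=1$. It is \emph{$(v,t)$-sparse} if $\nu(B(y,t))\le v$ for all $y\in\R^m$.

For positive measures of equal mass, $W(\alpha,\beta)\le\ep$ means that they have a coupling supported in $\{|x-y|\le\ep\}$. This defines a metric, and $W(\alpha+\alpha',\beta+\beta')\le\max\{W(\alpha,\beta),W(\alpha',\beta')\}$. For configurations, $W(\nu,\nu')\le\ep$ implies $\nu\approx_\ep\nu'$ by the marriage theorem.
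\end{NN}

\section{Approximate unitary equivalence with rates}

We start with a perturbation lemma.

\begin{lem}\label{Lpert}
Let $a_0,\dots,a_J:Y\to B(H)$ be continuous and self-adjoint, with spectra within $1/8$ of $\{0,1\}$. Suppose that $\|a_j-a_{j+1}\|\le1/8$ and $L(a_j)\le\ep$ for all $j$. Then the models $Q_j=(H,\pi,\chi(a_j))$ have defect at most $C\ep$, and $Q_0\approx_{CJ\ep}Q_J$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
The Cauchy integral over $|z-1|=1/2$ bounds $L(\chi(a_j))$. Let $P=\chi(a_j)$ and $P'=\chi(a_{j+1})$, and put $b=P'P+(1-P')(1-P)$. Then $bP=P'b$ and $\|b-1\|=\|P-P'\|\le3/8$. So $U=b(b^*b)^{-1/2}$ is a unitary with $UPU^*=P'$, and another Cauchy integral gives $L(U)\le C\ep$. Finally, $\|UQ_j(f)U^*-Q_{j+1}(f)\|\le L(U)$ for $f\in\Lip_1$.
\end{proof}

\begin{df}\label{Dpair}
A \emph{pair} is $x=(Q,\nu)$, where $Q=(H,\pi,P)$ is a model and $\nu\le\pi$ is a configuration, called the \emph{background}. It stands for the difference $Q-\nu$, and we put $x_*(e)=Q_*(e)-\nu_*(e)$. We write $x\sim x'$ \emph{with error $\ep$ and reserve $\sigma$} if $\sigma$ is a configuration and
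$$
Q\oplus\nu'\oplus\sigma\approx_\ep Q'\oplus\nu\oplus\sigma .
$$
If also $x'\sim x''$ with error $\ep'$ and reserve $\sigma'$, then $x\sim x''$ with error $\ep+\ep'$ and reserve $\sigma+\sigma'+\nu'$. Put $-x=((H,\pi,1-P),\pi-\nu)$. Deleting the off-diagonal corners of $\pi(f)$ shows that $x\oplus(-x)\sim0$ with error $L(P)$ and no reserve.

From now on $\ell\ge1$ is an integer, called the \emph{level}, and $t=2^{-\ell}$. Let $Z$ be one of the $Z_k$. A sequence of pairs $x=(x_\ell)$ is \emph{carried by $Z$} if, for some $C$ and all $\ell$, the defect of $x_\ell$ is at most $Ct$ and its representation $\pi$ is $(C,t)$-sparse and supported in $Z$. For two such sequences, $x\equiv_Zx'$ means that, for some $C$ and all $\ell$, $x_\ell\sim x'_\ell$ with error $Ct$ and a $(C,t)$-sparse reserve supported in $Z$. By the remarks above, the $\equiv_Z$-classes of sequences over a fixed $Y$ form a group.
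\end{df}

\begin{NN}\label{Nsym}
Triangulate a cube $\Omega\subset\R^m$ which contains $X$ in its interior, in such a way that each $Z_k$ underlies a full subcomplex. Let $\beta_v$ be the barycentric coordinates. For $Z=Z_k$ put
$$
s_Z=\sum_{v\notin Z}\beta_v,\qquad U_Z=\{x\in\Omega:s_Z(x)<1\}.
$$
Then $s_X\le s_Z$ and $\dist(x,Z)\le Cs_Z(x)$. The set $U_Z$ is open in $\R^m$, and there is a deformation retraction $\varrho:U_Z\to Z$.

We use Poincar\'e duality for $U_Z$, or equivalently Spanier--Whitehead duality, in the following form (see \cite[\S4]{K}). For a finite complex $Y$ there is an isomorphism
$$
K^0_c(U_Z\times Y)\cong KK(C(Z),C(Y)),
$$
natural in $Y$ and for the inclusion $Z\subset X$. The image of $\vartheta$ acts on $K^0(Z\times Y')$ by
\begin{equation}\label{PD}
[e]\mapsto{\rm Bott}^{-1}(\varrho^*[e]\cdot\vartheta),
\end{equation}
where ${\rm Bott}:K^0(Y\times Y')\to K^0_c(\R^m\times Y\times Y')$ is the Bott isomorphism.

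A \emph{$Z$-symbol} over a finite connected complex $Y$ is a Lipschitz function $p$ from $\Omega\times Y$ to the projections of some $M_r$ which equals a constant $p_\infty$ where $s_Z=1$. It defines an element of $K^0_c(U_Z\times Y)$, and we write $[p]$ for the image of this element in $KK(C(X),C(Y))$. Every element of $K^0_c(U_Z\times Y)$ comes from a $Z$-symbol. Two $X$-symbols with the same class become Lipschitz homotopic through $X$-symbols, with fixed $p_\infty$, after adding constant summands and conjugating by a constant unitary.
\end{NN}

\begin{prop}\label{Plat}
Suppose that we are given finitely many symbols, and finitely many relations
$$
\sum_a\gamma_a^*[p_a]=\sum_b\gamma_b^*[p_b]\quad\text{in } KK(C(X),C(Y))
$$
among them, where each $Y$ is a finite connected complex and the maps $\gamma_a,\gamma_b$ are Lipschitz. Then to each given $Z$-symbol $p$ one can assign a sequence of pairs $x(p)=(x_\ell(p))$ over its parameter space, carried by $Z$, with the following properties.
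\begin{enumerate}
\item[(1)] $(x_\ell(p))\equiv_Z(x_{\ell+1}(p))$.
\item[(2)] For each given relation, $\bigoplus_a\gamma_a^*x(p_a)\equiv_X\bigoplus_b\gamma_b^*x(p_b)$.
\item[(3)] Let $\gamma_0,\gamma_1$ be continuous maps from a compact space to the parameter space of $p$, joined by a homotopy which is $v$-Lipschitz in time. Then $\gamma_0^*x_\ell(p)\sim\gamma_1^*x_\ell(p)$ with error $C(1+v)t$ and no reserve, where $C$ does not depend on the maps or on $\ell$.
\item[(4)] For every finite complex $Y'$ and every projection $e$ over $C(X\times Y')$, one has $x_\ell(p)_*(e)=[p]_*[e]$ for all large $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: squeezing.} For $x\in\Omega$, let $E_{Z,t}(x)$ be the point whose barycentric coordinates are proportional to
$$
(t-s_Z(x))_+\,\beta_v(x)\quad(v\in Z),\qquad\beta_v(x)\quad(v\notin Z).
$$
These numbers add up to at least $t/2$, so $E_{Z,t}$ is $C/t$-Lipschitz. The point $E_{Z,t}(x)$ lies in the smallest simplex containing $x$, and $s_Z(E_{Z,t}(x))=1$ when $s_Z(x)\ge t$. For a $Z$-symbol $p$, extend $p\circ E_{Z,t}$ by $p_\infty$ to all of $\R^m$. It is $C/t$-Lipschitz in $x$ and equals $p_\infty$ outside $\{s_Z<t\}$.

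Since $s_Z$ is affine on simplices and $s_X\le s_Z$, the straight-line homotopies from $E_{Z,t}$ to
\begin{equation}\label{three}
E_{Z,t/2},\qquad E_{X,t},\qquad E_{X,1/2}
\end{equation}
give homotopies of $p\circ E_{Z,t}$ which equal $p_\infty$ outside $\{s_Z<t\}$, $\{s_X<t\}$ and $\{s_X<1/2\}$, respectively. They are $C/t$-Lipschitz in $x$ and $C$-Lipschitz in time.

\emph{Step 2: lattice operators.} Put $h=t/R$, where $R\ge1$ is fixed below. A smooth projection $\Pi\in M_s(C(\T^m))$ acts on $\ell^2(h\Z^m)\otimes\C^s$ by convolution with its Fourier coefficients. Suppose that $\sum_n|n|\,\|\widehat\Pi(n)\|\le K$. Then, for a Lipschitz function $g:\R^m\to M_r$ acting by multiplication on $\ell^2(h\Z^m)\otimes\C^s\otimes\C^r$,
\begin{equation}\label{comm}
\|[\Pi,g]\|\le Kh\Lip(g).
\end{equation}
Let $q$ be a continuous projection valued function on $\R^m\times Y$ which is $K/t$-Lipschitz in the first variable and equals a constant $q_\infty$ outside a compact set. Let $\Lambda\subset h\Z^m$ be a finite set such that $q=q_\infty$ at all other lattice points. On $H=\ell^2(\Lambda)\otimes\C^s\otimes\C^r$ define
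$$
a(\Pi,q,\Lambda)=q_\infty+{\rm Re}\big(1_\Lambda\Pi(q-q_\infty)1_\Lambda\big).
$$

We have $\|[\Pi,q]\|\le K^2/R$ and $[\Pi,q_\infty]=0$. Hence the operator $b=\Pi q+(1-\Pi)q_\infty$ on the whole lattice satisfies $\|b-b^*\|\le K^2/R$ and $\|b^2-b\|\le2K^2/R$. Moreover,
$$
(b-q_\infty)(1-1_\Lambda)=0,\qquad(1-1_\Lambda)(b-q_\infty)=(1-1_\Lambda)[\Pi,q].
$$
Therefore
\begin{equation}\label{ab}
\|(a(\Pi,q,\Lambda)\oplus q_\infty)-b\|\le2K^2/R,
\end{equation}
and the spectrum of $a=a(\Pi,q,\Lambda)$ is within $O(K^2/R)$ of $\{0,1\}$.

Now suppose that $\Lambda$ lies within $Kt$ of $Z$. Move each $x\in\Lambda$ to a point $\bar x\in Z$ with $|x-\bar x|\le Kt$, and let $\pi(f)$ be multiplication by $f(\bar x)$ at $x$. If $f\in\Lip_1$ is extended to a $1$-Lipschitz function $\tilde f$ on $\R^m$, then $\|\pi(f)-\tilde f\|\le Kt$ on $H$. So $L(a)\le Ct$ by (\ref{comm}). We obtain the pair
$$
x(\Pi,q,\Lambda)=\Big((H,\pi,\chi(a)),\ s\cdot{\rm rank}(q_\infty)\sum_{x\in\Lambda}\dt_{\bar x}\Big).
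$$
If $K$, $R$, $r$ and $s$ stay fixed as $\ell$ varies, these pairs form a sequence carried by $Z$.

Below we use only finitely many symbols, homotopies of symbols and smooth paths of projections $\Pi$. So a single $K$, independent of $\ell$ and $R$, serves for all of them. We fix $R$ so large that each quantity of size $O(K^2/R)$ in the proof is at most $1/8$.

\emph{Step 3: moves.} The construction is additive in $\Pi$ and in $q$. The following changes preserve the $\equiv_Z$-class of a sequence $x(\Pi,q,\Lambda)$.
\begin{enumerate}
\item[(a)] Enlarging $\Lambda$, or changing the points $\bar x$. This follows from (\ref{ab}) and \ref{Lpert}.
\item[(b)] A homotopy of $(\Pi,q)$ with fixed $q_\infty$ which is Lipschitz in time, uniformly in $\ell$. This follows from \ref{Lpert}, with a number of steps independent of $\ell$.
\item[(c)] Adding a constant direct summand to $q$ or to $\Pi$.
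\end{enumerate}
To see (c), note that if $q$ is constant, the model is its background. If $\Pi$ is constant, then $a=\Pi q+(1-\Pi)q_\infty$ is a projection commuting with $\pi$. At each site its range is a bundle over $Y$ of rank $s\cdot{\rm rank}(q_\infty)$. This bundle is trivial, because $q(x,\cdot)$ is homotopic to $q_\infty$. So the model is again isomorphic to its background.

Let $\Pi_0$ be the pull-back of the Bott projection under a smooth map $\T^m\to S^m$ of degree $\pm1$, with the sign chosen in Step 5. Thus $\ch(\Pi_0)={\rm rank}(\Pi_0)+\omega$, where $\omega$ generates $H^m(\T^m;\Z)$. Define
$$
x_\ell(p)=x\big(\Pi_0,\ p\circ E_{Z,t},\ h\Z^m\cap\{s_Z<t\}\big).
$$
The operator $a$ is Lipschitz in $y\in Y$, uniformly in $\ell$, so \ref{Lpert} gives (3).

For (2), use (a), (b) and the second homotopy in (\ref{three}) to replace every $E_{Z,t}$ by $E_{X,t}$ and to make all the sets $\Lambda$ equal. By \ref{Nsym}, the two direct sums of symbols are Lipschitz homotopic after adding constants and conjugating by a constant unitary. Compose this homotopy with $E_{X,t}$ and apply (b) and (c).

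\emph{Step 4: change of level.} The pair $x_{\ell+1}(p)$ lives on $\frac h2\Z^m$. By (a), we may take its set of sites to be a union of blocks $x+\{0,h/2\}^m$ with $x\in\Lambda\subset h\Z^m$. Regard each block as one site. Then $\Pi_0$ becomes a smooth projection $\Pi_1\in M_{2^ms}(C(\T^m))$, which is the direct image of $\Pi_0$ under the $2^m$-fold covering $z\mapsto z^2$ of $\T^m$. Replacing the symbol on each block by its value at $x$ changes $a$ by $O(K/R)$. Hence
$$
(x_{\ell+1}(p))\equiv_Z\big(x(\Pi_1,p\circ E_{Z,t/2},\Lambda)\big).
$$

The pull-back of $\Pi_1$ under the covering is the sum of $2^m$ translates of $\Pi_0$. This pull-back is injective on cohomology and multiplies $\omega$ by $2^m$, so $\ch(\Pi_1)={\rm rank}(\Pi_1)+\omega$. Since $K^0(\T^m)$ is torsion free, $\Pi_0$ and $\Pi_1$ are smoothly homotopic after adding constant summands. Now (b), (c) and the first homotopy in (\ref{three}) give (1).

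\emph{Step 5: the class.} As $h\to0$, the maps $\alpha_h(g)=\Pi_0g$ form an asymptotic morphism from $C_0(\R^m)$ to the compact operators. After a Fourier transform it is the restriction to $\Pi_0\otimes C_0(\R^m)$ of the Connes--Higson asymptotic morphism of $C_0(T^*\T^m)=C(\T^m)\otimes C_0(\R^m)$, which induces the analytic index \cite{H}. By the Atiyah--Singer theorem, $\alpha$ sends the Bott class to $\pm\int\ch(\Pi_0)=\pm1$. We choose $\Pi_0$ so that the sign is $+$. The induced map commutes with external products, so it equals ${\rm Bott}^{-1}$ over every parameter space.

Put $V=\{s_X\le3/4\}$, $V^\circ=\{s_X<3/4\}$, $\Lambda=V\cap h\Z^m$ and $\tilde e=\varrho^*e$. Let $q$ run along the third homotopy in (\ref{three}), and put $P_q=\chi(a(\Pi_0,q,\Lambda))$. By (\ref{comm}) and approximation of $\tilde e$ by Lipschitz functions, $\|[P_q,\tilde e]\|\to0$ as $\ell\to\infty$, uniformly in $q$. So, for large $\ell$,
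$$
I=[\chi(P_q\tilde eP_q)]-[\tilde eq_\infty]\in K^0(Y\times Y')
$$
is defined and independent of $q$.

At $q=p\circ E_{Z,t}$, we may use (\ref{ab}) and a linear path to shrink $\Lambda$ to $h\Z^m\cap\{s_Z<t\}$ without changing $I$. On this set $\|\pi(e)-\tilde e\|\to0$. Thus $I=x_\ell(p)_*(e)$ for large $\ell$.

At the other end, $q=p\circ E_{X,1/2}$ does not depend on $\ell$ and is homotopic to $p$ as an $X$-symbol. By the computation of Step 2,
$$
\Phi_h(g,g')=g'+1_\Lambda\Pi_0(g-g')1_\Lambda
$$
is asymptotically a $*$-homomorphism on $\{(g,g')\in C(V)\oplus C(V):g-g'\in C_0(V^\circ)\}$. On the ideal $C_0(V^\circ)\oplus0$ it is asymptotically equal to $\alpha_h$. The class $I$ is the image under $\Phi_h$ of
$$
[(\tilde eq,\tilde eq_\infty)]-[(\tilde eq_\infty,\tilde eq_\infty)].
$$
This difference comes from the ideal, where it is the product of $[\tilde e]$ and the compactly supported class of $q$. By (\ref{PD}), $I=[p]_*[e]$ for large $\ell$. This proves (4).
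\end{proof}

\section{Monomorphisms from $C(X)$}

In this section all constants depend only on $X$, the norms in \ref{NX}, and $D$. The letter $Y$ denotes a finite connected simplicial complex of dimension at most $D$.

\begin{NN}\label{Ngen}
We first choose the symbols and the relations. The map $H_{2k}(Z_k;\Q)\to H_{2k}(X;\Q)$ is onto and $\ch$ is a rational isomorphism. So there are finitely many $Z_{k_j}$-symbols $p_j$ over a point, with $k_j\ge1$, whose classes $b_j=[p_j]$ satisfy $\ch b_j\in H_{2k_j}(X;\Q)$ and give a basis of $\bigoplus_{k\ge1}H_{2k}(X;\Q)$. Let $c_j(\xi)$ be the coordinates of $\sum_{k\ge1}\ch_k\xi$ in this basis. The set
$$
{\cal R}=\{\eta\in K_0(X):\ch_0\eta=0,\ 0\le c_j(\eta)<1\text{ for all }j\}
$$
is finite.

By \ref{Nsym}, $KK(C(X),C(Y))$ is the set of homotopy classes of maps from $Y$ to the space of pointed maps $U_X^+\to BU$, where $U_X^+$ is the one-point compactification. This mapping space is an $H$-space with finitely generated homotopy groups. So each of its components has the homotopy type of a CW complex with finite skeleta \cite[\S4.5]{MP}. Taking $D$-skeleta, we find for each $\eta\in{\cal R}$ an $X$-symbol $u_\eta$ over a finite connected complex $B_\eta$ with the following property. The classes in $KK(C(X),C(Y))$ whose restriction to a point is $\eta$ are exactly the classes $\gamma^*[u_\eta]$ with $\gamma:Y\to B_\eta$ continuous.

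Given $\eta,\eta'\in{\cal R}$, write $\eta+\eta'=\eta''+\sum_{j\in F}b_j$, where $\eta''\in{\cal R}$ and $F$ is a set of indices. Let $B_{\eta,\eta'}$ be the $D$-skeleton of a triangulation of $B_\eta\times B_{\eta'}$. There is a piecewise linear map $g_{\eta,\eta'}:B_{\eta,\eta'}\to B_{\eta''}$ such that
\begin{equation}\label{rel}
{\rm pr}_1^*[u_\eta]+{\rm pr}_2^*[u_{\eta'}]=g_{\eta,\eta'}^*[u_{\eta''}]+\sum_{j\in F}[p_j]
\end{equation}
over $B_{\eta,\eta'}$. We apply \ref{Plat} once and for all to the symbols $p_j$, $u_\eta$ and the relations (\ref{rel}).
\end{NN}

\begin{df}\label{Ddat}
A \emph{datum} over $Y$ is $S=(N,(a_j),\eta,\gamma)$, where $N\ge1$ and the $a_j$ are integers, $\eta\in{\cal R}$, and $\gamma:Y\to B_\eta$ is continuous. Put
$$
[S]=N[\ev]+\sum_ja_jb_j+\gamma^*[u_\eta],\qquad
x_\ell(S)=\bigoplus_ja_j\,x_\ell(p_j)\ \oplus\ \gamma^*x_\ell(u_\eta),
$$
where a negative $a_j$ means $|a_j|$ copies of $-x_\ell(p_j)$. Every element of $KK(C(X),C(Y))$ of positive rank has the form $[S]$. Write $w_k(S)=w_k(\xi)$, where $\xi$ is the restriction of $[S]$ to a point. Then $|a_j|\le Cw_{k_j}(S)+1$.

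A configuration has \emph{weight $v=(v_k)_{k\ge0}$ at level $\ell$} if it can be written as $\sum_k\sigma_k$, with $\sigma_k$ supported in $Z_k$ and $(v_k,t)$-sparse. Since $w_0=1$ and $Z_0=X$, the background of $x_\ell(S)$ has weight $Cw(S)$ at level $\ell$.
\end{df}

It is essential in the next lemma that the constant does not depend on $J$.

\begin{lem}\label{Lsum}
{\rm (1)} For every datum $S$, $x_\ell(S)\sim x_{\ell+1}(S)$ with error $Ct$ and a reserve of weight $Cw(S)$ at level $\ell$.

{\rm (2)} Given data $S_1,\dots,S_J$ over $Y$, there is a datum $S$ with $[S]=\sum_a[S_a]$ such that, for every $\ell$, $\bigoplus_ax_\ell(S_a)\sim x_\ell(S)$ with error $Ct$ and a reserve of weight $C\sum_aw(S_a)$ at level $\ell$.
\end{lem}

\begin{proof}
Part (1) follows from \ref{Plat}(1), applied to each summand, since the $\equiv_Z$-classes form a group.

For (2), let $\eta_a$ and $\gamma_a$ be the last two entries of $S_a$. We define partial sums $\bar\eta_a\in{\cal R}$ and $\bar\gamma_a:Y\to B_{\bar\eta_a}$, starting with $\bar\eta_1=\eta_1$ and $\bar\gamma_1=\gamma_1$. For $a\ge2$, take a simplicial approximation $\gamma'$ of
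$$
(\bar\gamma_{a-1},\gamma_a):Y\to B_{\bar\eta_{a-1}}\times B_{\eta_a}.
$$
Its image lies in the $D$-skeleton. It is joined to the original map by a straight-line homotopy, which is $C$-Lipschitz in time. Put $\bar\gamma_a=g_{\bar\eta_{a-1},\eta_a}\circ\gamma'$, and let $\bar\eta_a$ be the corresponding $\eta''$.

Write $y_a=\gamma_a^*x_\ell(u_{\eta_a})$ and $z_a=\bar\gamma_a^*x_\ell(u_{\bar\eta_a})$. By \ref{Plat}(2) and (3),
$$
z_{a-1}\oplus y_a\sim z_a\oplus f_a
$$
with error $Ct$ and a $(C,t)$-sparse reserve, where $f_a$ is a sum of distinct pairs $x_\ell(p_j)$. We apply these relations simultaneously. For $J\ge2$ put $z=z_2\oplus\dots\oplus z_{J-1}$. Then
\begin{align*}
\bigoplus_{a=1}^Jy_a&\sim\bigoplus_{a=1}^Jy_a\oplus z\oplus(-z)=\bigoplus_{a=2}^J(z_{a-1}\oplus y_a)\oplus(-z)\\
&\sim\bigoplus_{a=2}^J(z_a\oplus f_a)\oplus(-z)\ \sim\ z_J\oplus\bigoplus_{a=2}^Jf_a .
\end{align*}
Add the remaining summands of the $x_\ell(S_a)$. In a fourth step, cancel as many pairs $x_\ell(p_j)\oplus(-x_\ell(p_j))$ as possible. The result is $x_\ell(S)$ for a datum $S$ which does not depend on $\ell$ and has the required class.

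Each of the four steps is a direct sum of equivalences with error $Ct$, so the total error is $Ct$. Each reserve and each intermediate background has weight $C\sum_aw(S_a)$, because $\sum_aw_0(S_a)=J$.
\end{proof}

The reserves will be supplied by the prescribed measure, by means of the following rounding lemma.

\begin{lem}\label{Lround}
Let $\alpha$ be a positive measure on $X$ of integer mass, with $\alpha(B(x,t))\ge1$ for all $x\in X$. Then there is a configuration $\theta$ with $W(\theta,\alpha)\le6t$.
\end{lem}

\begin{proof}
Take a maximal $2t$-separated subset of $X$, and partition $X$ according to the nearest point of this subset. Each cell has mass at least $1$ and lies within $2t$ of its center. Join two centers if their distance is at most $4t$. This graph is connected, so it has a rooted spanning tree. Working from the leaves to the root, let each cell pass the fractional part of its current mass to its parent, taking it from the mass which it had originally. All cells end with integer mass, and nothing is passed twice. Now concentrate the mass of each cell at its center.
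\end{proof}

\begin{df}\label{Dstd}
Fix a probability measure $\mu$ of full support. For a configuration $\sigma$ put
$$
\sigma^t=\sum_x\sigma(\{x\})\,\frac{\mu|_{B(x,t)}}{\mu(B(x,t))}.
$$
Then $W(\sigma,\sigma^t)\le t$. If $\sigma$ is supported in $Z_k$ and is $(v,t)$-sparse, the density of $\sigma^t$ with respect to $\mu$ is at most $v/\inf_{x\in Z_k}\mu(B(x,t))$. Let $C_0$ bound the constants in the weights of \ref{Ddat} and \ref{Lsum}. We can therefore fix an integer $C_1\ge2$, independent of $\mu$, such that
\begin{equation}\label{res}
\sigma^t\le\tfrac16N\mu
\end{equation}
whenever $\sigma$ has weight $C_0v$ at level $\ell$ and $N\mu(B(x,t))\ge C_1v_k$ for all $k$ and all $x\in Z_k$.

By \ref{Plat}(4) with $e=1$, there is an $\ell_0$ such that, for $\ell\ge\ell_0$, the model and the background of every $x_\ell(S)$ have the same rank. For $\ell\ge\ell_0$, call a datum $S$ \emph{$\ell$-admissible} if
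$$
N\mu(B(x,t))\ge C_1w_k(S)\quad\text{for all }k\ge0\text{ and }x\in Z_k .
$$
In that case, with $x_\ell(S)=(Q,\nu)$, a \emph{standard model} of $S$ at level $\ell$ is a model $Q\oplus\theta$, where $\theta$ is a configuration with
$$
W(\theta,N\mu-\nu^t)\le6t .
$$
Standard models exist by (\ref{res}) and \ref{Lround}. They have rank $N$ and defect at most $Ct$. The pull-back of a standard model is a standard model of the pulled-back datum.
\end{df}

\begin{lem}\label{Lstd}
{\rm (1)} Let $\ell\ge\ell_0$ and let $S$ be $(\ell+1)$-admissible. If $T$ and $T'$ are standard models of $S$ at levels $\ell$ and $\ell+1$, then $T\approx_{Ct}T'$.

{\rm (2)} Let $S_1,\dots,S_J$ be $\ell$-admissible data over $Y$, with standard models $T_1,\dots,T_J$ at level $\ell$. Then the datum $S$ of \ref{Lsum}(2) is $\ell$-admissible, and $\bigoplus_aT_a\approx_{Ct}T'$ for every standard model $T'$ of $S$ at level $\ell$.
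\end{lem}

\begin{proof}
In (2), $N=\sum_aN_a$ satisfies $N\mu(B(x,t))\ge C_1\sum_aw_k(S_a)\ge C_1w_k(S)$ for $x\in Z_k$. So $S$ is $\ell$-admissible. Write $(Q,\nu)=\bigoplus_ax_\ell(S_a)$ and $(Q',\nu')=x_\ell(S)$. Then $\bigoplus_aT_a=Q\oplus\theta$ and $T'=Q'\oplus\theta'$, where
$$
W(\theta,N\mu-\nu^t)\le6t,\qquad W(\theta',N\mu-(\nu')^t)\le6t .
$$
Let $\sigma$ be the reserve from \ref{Lsum}. By (\ref{res}), with $v=\sum_aw(S_a)$,
$$
\alpha=N\mu-\nu^t-(\nu')^t-\sigma^t\ge N\mu/2 .
$$
Lemma \ref{Lround} gives a configuration $\theta_0$ with $W(\theta_0,\alpha)\le6t$. It follows that
$$
W(\theta,\nu'+\sigma+\theta_0)\le12t,\qquad W(\theta',\nu+\sigma+\theta_0)\le12t .
$$
Hence
$$
Q\oplus\theta\approx_{12t}Q\oplus\nu'\oplus\sigma\oplus\theta_0\approx_{Ct}Q'\oplus\nu\oplus\sigma\oplus\theta_0\approx_{12t}Q'\oplus\theta' .
$$

For (1), note that $S$ is also $\ell$-admissible. Repeat the argument with $(Q,\nu)=x_\ell(S)$ and $(Q',\nu')=x_{\ell+1}(S)$, using $(\nu')^{t/2}$ in place of $(\nu')^t$.
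\end{proof}

\begin{thm}\label{TE}
Let $X$ and $A$ be as in \ref{NX} and \ref{NA}. Let $\kappa\in KK(C(X),A)$ be compatible, and let $\mu$ be a probability measure of full support on $X$. Then there is a unital monomorphism $\phi:C(X)\to A$ such that
$$
[\phi]=\kappa,\qquad\tau\circ\phi=\mu\ \text{ for all }\tau\in T(A),\qquad\dt_n(\phi)\le C\,t_n(\kappa,\mu)\ \text{ for all large }n.
$$
The constant $C$ depends only on $X$ and $D$.
\end{thm}

\begin{proof}
Admissibility of a datum of class $\kappa_{n,i}$ depends only on $N_{n,i}$ and $\xi_{n,i}$. For large $n$, let $\ell(n)$ be the largest level at which it holds for all $i$. Each $(N_{n+1,i},\xi_{n+1,i})$ is a sum of terms $(N_{n,i'},\xi_{n,i'})$, so $\ell(n)$ is non-decreasing. By (\ref{chain}) with $M=C_1$,
\begin{equation}\label{ln}
2^{-\ell(n)}\le C\,t_n(\kappa,\mu)
\end{equation}
for large $n$. In particular $\ell(n)\to\infty$. Choose $n_1$ large, with $\min_iN_{n_1,i}\ge D$. Let $n_2<n_3<\cdots$ be the later indices at which $\ell(n)$ increases, and put $\ell_j=\ell(n_j)$.

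We construct unital completely positive maps $T_j:C(X)\to A_{n_j}$. The $i$-th component of $T_j$ will be isomorphic to a standard model, at level $\ell_j$, of a datum of class $\kappa_{n_j,i}$. We will also have
\begin{equation}\label{cauchy}
\|T_{j+1}(f)-T_j(f)\|\le C2^{-\ell_j}\quad\text{for all }f\in\Lip_1 .
\end{equation}

For $j=1$, take any such data and standard models. By \ref{Plat}(4) with $e=1$, the underlying bundles have the classes $\kappa_{n_1,i}([1])$, provided that $n_1$ is large. So they are stably trivial. Their ranks are at least $D$, so they are trivial. This gives $T_1$.

Suppose that $T_j$ is given, and view it as a map into $A_{n_{j+1}}$. Since the system is diagonal, its $i$-th component is isomorphic to a direct sum of standard models at level $\ell_j$. The classes of their data add up to $\kappa_{n_{j+1},i}$. Apply \ref{Lstd}(2), and then \ref{Lstd}(1) for $\ell=\ell_j,\dots,\ell_{j+1}-1$. The errors form a geometric series. So this component is $\approx_{C2^{-\ell_j}}$ to a standard model at level $\ell_{j+1}$ of a datum of class $\kappa_{n_{j+1},i}$. Transporting that model by the implementing unitary defines $T_{j+1}$, and (\ref{cauchy}) holds.

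The $T_j$ are contractions and Lipschitz functions are dense. So the $T_j$ converge pointwise to a unital completely positive map $\phi$. The defects tend to zero, so $\phi$ is a homomorphism. If $n_j\le n<n_{j+1}$, then (\ref{cauchy}) gives
$$
\dt_n(\phi)\le C\sum_{j'\ge j}2^{-\ell_{j'}}\le C2^{-\ell(n)} .
$$
Together with (\ref{ln}), this is the required estimate.

Next, let $e$ be a projection over $C(X\times Y')$. As $X$ is connected, a configuration $\theta$ acts on $[e]$ as $|\theta|[\ev]$. By \ref{Plat}(4), at all sufficiently high levels every standard model of every datum $S$ therefore sends $e$ to $[S]_*[e]$. Since $(T_j\otimes{\rm id})(e)\to(\phi\otimes{\rm id})(e)$, we get $\phi_*[e]=\kappa_*[e]$. By \ref{NK}, $[\phi]=\kappa$.

Finally, fix $\ell\ge\ell_0$ and let $f\in\Lip_1$ vanish somewhere. For large $j$, \ref{Lstd}(1) shows that each component of $T_j$ is $\approx_{C2^{-\ell}}$ to a standard model $Q\oplus\theta$ of the same datum $S$ at level $\ell$. In every fiber, the normalized trace of $(Q\oplus\theta)(f)$ differs from $\int f\,d\mu$ by at most
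$$
6\cdot2^{-\ell}+2\,{\rm diam}(X)\,|\nu|/N .
$$
For fixed $\ell$, $|\nu|$ is bounded by a constant times $\sum_kw_k(S)$. So $|\nu|/N\to0$ as $j\to\infty$, uniformly over the components, by (\ref{small}). Thus $|\tau(\phi(f))-\int f\,d\mu|\le C2^{-\ell}$ for all $\tau\in T(A)$ and all $\ell\ge\ell_0$. Hence $\tau\circ\phi=\mu$. Since $\mu$ has full support, $\phi$ is injective.
\end{proof}

\section{Lower bounds and AF-algebras}

\begin{thm}\label{TL}
There is a constant $C$, depending only on $X$, with the following property. If $A$ is as in \ref{NA} and $\phi:C(X)\to A$ is a unital homomorphism of class $\kappa$, then for all large $n$, all $i$ and all $k\ge1$,
$$
\|\ch_k\xi_{n,i}\|\le C\,N_{n,i}\,\dt_n(\phi)^{2k}.
$$
\end{thm}

\begin{proof}
It suffices to bound $\langle\ch_k\xi_{n,i},\alpha\rangle$ for one fixed $\alpha\in H^{2k}(X;\Z)$ at a time. By a theorem of Serre \cite{S}, every odd dimensional cohomology class of a finite complex has a non-zero multiple which is pulled back from a sphere. So there is a Lipschitz map
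$$
g:X\times\T\to S^{2k+1}=\R^{2k+1}\cup\{\infty\}
$$
which pulls the generator back to $m_\alpha\,\alpha\times[\T]$, with $m_\alpha\ne0$. Let $v:\R^{2k+1}\to U(r)$ be smooth, equal to $1$ outside the unit ball, and a generator of $K^1_c(\R^{2k+1})$. Put $u_0=v\circ g$.

Choose $n'$ and an invertible $\tilde u\in M_r(A_{n'}\otimes C(\T))$ within $1/10$ of $(\phi\otimes{\rm id})(u_0)$. After increasing $n'$, we have $[\tilde u]=(\kappa_{n'})_*[u_0]$. Fix $n\ge n'$ and $i$, and write $N=N_{n,i}$ and $\dt=\dt_n(\phi)$. Note that $\dt_n(\phi)\to0$, because $\Lip_1$ is compact modulo constants.

Extend an irreducible representation of the $i$-th summand of $A_n$ to a unital completely positive map $E:A\to M_N$, and put $T=E\circ\phi$. The algebra $A_n$ lies in the multiplicative domain of $E$. So $E(ab)-E(a)E(b)$ does not change when elements of $A_n$ are subtracted from $a$ and $b$. Hence
\begin{equation}\label{var}
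\|T(ff')-T(f)T(f')\|\le2\dt^2\quad\text{for }f,f'\in\Lip_1 .
\end{equation}

For a ball $B=B(z,\rho')\subset B(0,1)$, put $u_B=v((g-z)/\rho')$. Let $0<\rho\le1$. There is a constant $C_2$ such that the following unitaries are all $C_2/\rho$-Lipschitz: each $u_B$ with $\rho'\ge\rho$, and each product of the $u_B$ over a family of disjoint balls of radius $\rho$. Take $K$ large and $\rho>K\dt$. By (\ref{var}), for each such unitary $u$ the loop $\zeta\mapsto T(u(\cdot,\zeta))$ stays within $1/10$ of the unitary group of $M_{rN}$. Let $I(u)$ be the winding number of its determinant. The loop is $C_2/\rho$-Lipschitz, so
\begin{equation}\label{wind}
|I(u)|\le CN/\rho .
\end{equation}

Moving the center and the radius of $B$ linearly shows that $I(u_B)=I(u_0)$. If $u$ is one of the products above and $B$ is a further disjoint ball of radius $\rho$, then $\|T(uu_B)-T(u)T(u_B)\|\le1/10$ by (\ref{var}). So $I(uu_B)=I(u)+I(u_0)$. The unit ball contains at least $c\rho^{-(2k+1)}$ disjoint balls of radius $\rho$. Applying (\ref{wind}) to the product over all of them gives
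$$
|I(u_0)|\le CN\rho^{2k}.
$$
On the other hand, the loop $T(u_0)$ is within $1/10$ of $E(\tilde u)$. Therefore
$$
I(u_0)=\langle\xi_{n,i},[u_0]\rangle=\pm m_\alpha\langle\ch_k\xi_{n,i},\alpha\rangle .
$$
For large $n$ we have $K\dt<1$, and we let $\rho$ decrease to $K\dt$.
\end{proof}

\begin{lem}\label{Ldim}
If $A_n$ is finite dimensional and $\phi:C(X)\to A$ is a unital monomorphism, then $\dt_n(\phi)\ge c\,(\sum_iN_{n,i})^{-1/d}$, where $c$ depends only on $X$.
\end{lem}

\begin{proof}
Put $\rho=4\dt_n(\phi)$, which is positive. There are $M\ge c\rho^{-d}$ points $x_a\in X$ at mutual distance at least $2\rho$. Let $f_a(x)=(\rho-|x-x_a|)_+$, and let $E:A\to A_n$ be a conditional expectation. Then $\|E\phi(f_a)-\phi(f_a)\|\le\rho/2$. So the positive elements $E\phi(f_a)$ have norm at least $\rho/2$, while their sum is at most $\rho1$. Taking the sum of the unnormalized traces gives $M\le2\sum_iN_{n,i}$.
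\end{proof}

Call $\mu$ \emph{thick} if there is a $c>0$ such that $\mu(B(x,t))\ge c\,t^{\dim Z_k}$ for all $k\ge0$, $x\in Z_k$ and $0<t\le1$. The normalized sum of the Lebesgue measures of the simplices of $X$ is thick. So is every probability measure which dominates a positive multiple of it.

\begin{thm}\label{MT}
Let $X$ and $A$ be as in \ref{NX} and \ref{NA}, and let $\kappa\in KK(C(X),A)$ be compatible.
\begin{enumerate}
\item[(1)] For every thick $\mu$ there is a unital monomorphism $\phi:C(X)\to A$ with $[\phi]=\kappa$, with $\tau\circ\phi=\mu$ for all $\tau\in T(A)$, and with $\dt_n(\phi)=O(\ep_n(\kappa))$.
\item[(2)] Suppose that the $A_n$ are finite dimensional and that $\sum_iN_{n,i}=O(\min_iN_{n,i})$. Then $\ep_n(\kappa)=O(\dt_n(\psi))$ for every unital monomorphism $\psi:C(X)\to A$ with $[\psi]=\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
For a thick measure, (\ref{tn}) gives $t_n(\kappa,\mu)=O(\ep_n(\kappa))$. So (1) follows from \ref{TE}. Part (2) follows from \ref{TL} and \ref{Ldim}.
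\end{proof}

\begin{df}\label{Dstat}
Call $A$ \emph{stationary} if the $A_n$ are finite dimensional and all the inclusions have the same primitive incidence matrix, with Perron eigenvalue $\lambda>1$. Then $A$ is simple and has a unique trace. The $N_{n,i}$ are comparable to $\lambda^n$, and the traces of minimal projections of $A_n$ are comparable to $\lambda^{-n}$. We say that $\phi$ is \emph{$\alpha$-H\"older} if $\dist(\phi(f),A_n)=O(\lambda^{-n\alpha})$ for every Lipschitz function $f$.

Let $\kappa$ be compatible. The vector $(\ch_k\xi_{n,i})_i$ evolves by the incidence matrix. By the Jordan normal form, it is either eventually zero, in which case we put $\lambda_k=0$, or has norm comparable to $n^j\lambda_k^n$. Here $j\ge0$, and $\lambda_k$ is the modulus of an eigenvalue. For $k\ge1$, (\ref{small}) gives $\lambda_k<\lambda$. Put
$$
\alpha(\kappa)=\min\Big\{\frac1d,\ \min_{k\ge1,\ \lambda_k>0}\ \frac1{2k}\Big(1-\frac{\log\lambda_k}{\log\lambda}\Big)\Big\}>0 .
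$$
\end{df}

\begin{cor}\label{CH}
Let $A$ be stationary and let $\kappa$ be compatible. Then $\kappa$ is induced by an $\alpha$-H\"older unital monomorphism if $\alpha<\alpha(\kappa)$, and by none if $\alpha>\alpha(\kappa)$. If the incidence matrix is diagonalizable, the exponent $\alpha(\kappa)$ is attained.
\end{cor}

\begin{proof}
By the uniform boundedness principle on the Banach space of Lipschitz functions, $\phi$ is $\alpha$-H\"older if and only if $\dt_n(\phi)=O(\lambda^{-n\alpha})$. Apply \ref{MT}.
\end{proof}

\begin{exm}\label{Ex}
Let $X=\T^4$, so that a homomorphism is a family of four commuting unitaries. Let $A_n=M_{16^n}\oplus M_{16^n}$, with incidence matrix
$$
\begin{pmatrix}12&4\\4&12\end{pmatrix}.
$$
Every $b\in K_0(X)$ with $\ch_0b=0$ defines a compatible class $\kappa_b$ by
$$
(\xi_{n,1},\xi_{n,2})=(16^n[\ev]+8^nb,\ 16^n[\ev]-8^nb).
$$
By \ref{MT}, the optimal order of $\dt_n(\phi)$ among unital monomorphisms of class $\kappa_b$ is
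$$
\begin{array}{ll}
2^{-n}&\text{if }b=0,\\
2^{-n/2}&\text{if $b$ is the Dirac class of a coordinate $2$-torus},\\
2^{-n/4}&\text{if $b$ is the Dirac class of $\T^4$}.
\end{array}
$$
The last two classes $\kappa_b$ differ by an automorphism of $K_*(C(X))$ which fixes the unit and the pairing with traces. Their optimal rates are nevertheless different.
\end{exm}

We end with a case in which the range of the invariant can be described at every rate, with no thickness assumption on the measure.

\begin{thm}\label{TR}
Let $X$ be an even dimensional sphere or a closed orientable surface, and let $A$ be stationary, with trace $\tau$. Let $\kappa\in KK(C(X),A)$, let $\mu$ be a probability measure of full support, and let $(r_n)$ be a sequence of positive numbers. There is a unital monomorphism $\phi:C(X)\to A$ with
$$
[\phi]=\kappa,\qquad\tau\circ\phi=\mu,\qquad\dt_n(\phi)=O(r_n)
$$
if and only if $\kappa$ is compatible and $t_n(\kappa,\mu)=O(r_n)$.
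\end{thm}

\begin{proof}
Sufficiency is \ref{TE}. Conversely, let $\phi$ be given. Then $\kappa$ is compatible. Put $\dt=\dt_n(\phi)>0$ and $\rho=K\dt$, with $K\ge4$ large, and fix $x\in X$. Here $w_k=0$ for $0<k<d/2$. In view of (\ref{chain}), it is enough to prove that, for large $n$ and uniformly in $x$ and $i$,
\begin{equation}\label{last}
\mu(B(x,\rho))\ge c\,\lambda^{-n}w_k(\xi_{n,i})\quad\text{for }k=0\text{ and }k=d/2 .
\end{equation}
Let $E:A\to A_n$ be a conditional expectation.

For $k=0$, put $f(y)=(\rho-|y-x|)_+$. Since $\|E\phi(f)-\phi(f)\|\le2\dt$ and $K$ is large, the spectral projection $q$ for the top eigenvalue of $E\phi(f)$ satisfies $q\phi(f)q\ge(\rho/2)q$. So $q$ is Cuntz subequivalent to $\phi(f)$, and $c\lambda^{-n}\le\tau(q)\le\mu(B(x,\rho))$.

For $k=d/2$, use a finite bi-Lipschitz atlas to find a $C/\rho$-Lipschitz Bott projection $e\in M_r(C(X))$ which equals a constant $e_0$ outside $B(x,\rho)$. By dilation in a chart, $e$ is homotopic through $C/\rho$-Lipschitz projections to one of finitely many fixed projections. Along this homotopy $E\phi$ and $\phi$ differ by at most $C/K\le1/10$. So, for large $n$, the projection $P=\chi(E\phi(e))\in M_r(A_n)$ has class $(\kappa_n)_*[e]$, and $\|P-\phi(e)\|\le1/5$.

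In the $i$-th summand, the ranks of $P$ and $e_0$ differ by $|\langle\xi_{n,i},[e]-[e_0]\rangle|\ge c\,w_{d/2}(\xi_{n,i})$. Hence one of the projections $P\wedge(1-e_0)$ and $(1-P)\wedge e_0$, say $q$, has at least this rank there. The element $q(\phi(e)-e_0)q$ is within $1/5$ of $\pm q$. So $q$ is Cuntz subequivalent to $|\phi(e)-e_0|$, and
$$
c\,\lambda^{-n}w_{d/2}(\xi_{n,i})\le(\tau\otimes{\rm Tr})(q)\le r\,\mu(B(x,\rho)).
$$
This proves (\ref{last}), and therefore $t_n(\kappa,\mu)=O(\dt_n(\phi))$.
\end{proof}

\end{document}
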